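\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\zz}[1]{\mathbf Z^{#1}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\op}{\operatorname{Op}}
\newcommand{\fy}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\I}{\mathscr I}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title[Sharp trace ideal properties for FIO]{Sharp trace ideal properties for Fourier integral operators with non-smooth symbols and phase functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

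\begin{document}

\begin{abstract}
We determine all $p,q,r\in(0,\infty]$ and $s\in\mathbf R$, endpoints included, such that amplitudes in the modulation space $M^{p,q}_s$ give Fourier integral operators in the Schatten-von Neumann class $\I_r$. The answer is the same for all non-degenerate phase functions in our class. The underlying estimates strengthen the main continuity and Schatten-von Neumann theorems of Toft, Concetti and Garello. They need two derivatives fewer on the phase function and one non-degeneracy condition instead of two. For $2<p<\infty$ they also replace an $L^{p'}$ condition on the amplitude by a weaker Lorentz condition, whose second index is optimal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec0}

In this paper we study Fourier integral operators
\begin{equation}\label{fio}
\op_\fy(a)f(x)=(2\pi)^{-n}\iint a(x,y,\zeta)e^{i\fy(x,y,\zeta)}f(y)\,dyd\zeta ,
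\end{equation}
with amplitudes in modulation spaces or in related coorbit spaces. Here $x,y\in\rr n$, $\zeta\in\rr m$, $n\ge1$ and $m\ge0$, and we put $d=2n+m$. Our purpose is to enlarge the classes of amplitudes and phase functions for which \eqref{fio} is known to belong to a Schatten-von Neumann class $\I_r$, and to settle this question completely in the scale $M^{p,q}_s$.

The starting point is the theorem of Boulkhemair \cite{Bo}. It says that \eqref{fio} is bounded on $L^2$ when $a$ and $\fy''$ belong to $M^{\infty,1}$ and
\begin{equation}\label{nondeg}
\inf\left|\det\begin{pmatrix}\fy''_{x,y}&\fy''_{x,\zeta}\\ \fy''_{\zeta,y}&\fy''_{\zeta,\zeta}\end{pmatrix}\right|>0 .
\end{equation}
Toft, Concetti and Garello extended this to weighted spaces $M^p_{(\omega)}$, $1<p<\infty$ \cite[Theorem 2.1]{TCG}. For their Schatten-von Neumann theorem they fix an orthogonal splitting $\rr d=V_1\oplus V_2$ with $\dim V_2=m$, with variables $X=(X_1,X_2)$ and dual variables $\Xi=(\Xi_1,\Xi_2)$. They then assume in addition that
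\begin{equation}\label{nondeg2}
\inf|\det\fy''_{X_2,\zeta}|>0 .
\end{equation}
Let $V_\chi a$ be the short-time Fourier transform. For a function space $\mathscr B$ on $V_1$ put
\begin{equation}\label{coorbit}
\begin{gathered}
\nm a{p,\mathscr B}=\int_{V_2}\nm{F_a(\cdo,\Xi_2)}{\mathscr B}\,d\Xi_2,\\
F_a(\Xi)=\Big\Vert\sup_{X_2}|(\omega V_\chi a)(\cdo,X_2,\Xi)|\Big\Vert_{L^p(V_1)} .
\end{gathered}
\end{equation}
By \cite[Theorem 2.10]{TCG}, $\op_\fy(a)\in\I_p$ when $\nm a{p,L^q}<\infty$ and $1\le q\le\min(p,p')$. The same theorem gives continuity between modulation spaces for $p'\le q\le p$.

Several related results have been obtained since. \"Oztop, Toft and \"Uster \cite{OTU} treat Orlicz modulation spaces and subexponential weights. They keep the condition $\fy''\in M^{\infty,1}_{(v)}$, and their Schatten-von Neumann results concern amplitudes of two variables. Bishop \cite{Bi} gives Schatten-von Neumann criteria in terms of mixed modulation spaces. Continuity for phase functions of the form $\Phi(x,\zeta)-\scal y\zeta$ is studied in \cite{CNR,CTW,GZ}.

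For pseudo-differential operators, symbols in $M^{p,q}$ with $q\le\min(p,p')$ give operators in $\I_p$ \cite{GH,To1}. This was extended to $p<1$ in \cite{To2}, and to amplitudes of three variables in \cite{TBM}. Weighted continuity of pseudo-differential operators is characterized in \cite{GCFZ}.

We now describe our results. We allow phase functions $\fy=\fy_0+\fy_1$, where $\fy_0$ satisfies \eqref{nondeg} and has bounded derivatives of all orders $\ge2$, and where $\fy_1\in M^{\infty,1}_{(v)}$. (For $\I_r$ with $r<1$ we take $\fy_1\in M^{\infty,r}_{(v)}$.) The phase functions in the theorems of \cite{Bo,TCG} quoted above have this form, with $\fy_1'$ and $\fy_1''$ also in $M^{\infty,1}_{(v)}$. Ours may be nowhere differentiable. Theorem \ref{general} gives weighted continuity and Schatten-von Neumann estimates for such phase functions, without \eqref{nondeg2}, and contains both of the quoted theorems from \cite{TCG}. When \eqref{nondeg2} does hold for $\fy_0$, it gives
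\begin{equation}\label{introLor}
\nm{\op_\fy(a)}{\I_r}\lesssim\nm a{p,L(p',r)},\qquad 2<p<\infty,\quad p\le r\le\infty ,
\end{equation}
where $L(p',r)$ is the Lorentz space. Since $L^{p'}\subsetneq L(p',p)$, this sharpens the earlier criterion in the way that Paley's inequality sharpens that of Hausdorff and Young.

Our main result is Theorem \ref{main}. Let $M^{p,q}_s$ be the modulation space with weight $\eabs\Xi^s$, and let $p'=\infty$ when $p\le1$. Put
\begin{equation}\label{s0}
\begin{gathered}
\rho=\min(1,r),\qquad q_0=\min(2,r,p'),\\
s_0=m\Big(\frac1\rho-\frac1q\Big)_++2n\Big(\frac1{q_0}-\frac1q\Big)_+ .
\end{gathered}
\end{equation}
\emph{Then $\op_\fy$ is continuous from $M^{p,q}_s(\rr d)$ to $\I_r(L^2)$ if and only if $p\le r$ and one of the following conditions holds:}
\begin{equation}\label{abc}
\begin{aligned}
&\text{(a)}\quad s>s_0;\\
&\text{(b)}\quad s=s_0=0;\\
&\text{(c)}\quad s=s_0,\quad 2<p<\infty,\quad p'<q\le r .
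\end{aligned}
\end{equation}
For $r\ge1$ and under the hypotheses of \cite{TCG}, the sufficiency of (a) and (b) can be deduced from that paper. The critical case (c), the estimate \eqref{introLor} and the complete classification appear to be new. For finite $r$ this seems to be so even for pseudo-differential operators.

The proofs use Gabor matrices, as in \cite{CNR}, and a curved version of the decomposition of matrices into diagonals in \cite{To2}. The critical case rests on Lemma \ref{russo}, a strong type companion to a lemma of Janson and Wolff \cite{JW}, which in turn builds on a theorem of Russo \cite{Ru}. Splitting a function in $M^{\infty,1}$ into a smooth part and a small part is a known device; see for example \cite{NT}. We use only polynomially moderate weights, and we do not track how the constants depend on the phase function. The kernel estimates in \cite{TCG} which do not assume \eqref{nondeg} are not addressed.

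Section \ref{sec1} contains the tools and Section \ref{sec2} the two theorems. In Section \ref{sec3} we deduce \eqref{introLor}, and show that the Lorentz index and the regularity of the phase function cannot in general be improved.

\section{Preliminaries}\label{sec1}

In this section we collect what we need about Gabor expansions and matrices. We write $A\lesssim B$ when $A\le CB$ with $C$ independent of the functions and sequences being estimated, and $A\asymp B$ when $A\lesssim B\lesssim A$. We put $\eabs x=(1+|x|^2)^{1/2}$. In factors $\eabs\cdo^{-N}$, the number $N$ may be taken as large as we wish.

\subsection{Modulation spaces}
Let $\mathscr P$ be the set of positive measurable weights such that $\omega(x+y)\lesssim\omega(x)\eabs y^{N_0}$ for some $N_0$. Fix a real $\chi\in C_0^\infty((-1,1)^d)$ with $\sum_{J\in\zz d}\chi(\cdo-J)^2=1$, and put
\[
\chi_{X,\Xi}=\chi(\cdo-X)e^{i\scal\cdo\Xi},\qquad V_\chi a(X,\Xi)=(2\pi)^{-d/2}(a,\chi_{X,\Xi}).
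\]
The quasi-norm of $a$ in $M^{p,q}_{(\omega)}(\rr d)$ is that of $\omega V_\chi a$, taken first in $L^p$ with respect to $X$ and then in $L^q$ with respect to $\Xi$. We write $M^p_{(\omega)}=M^{p,p}_{(\omega)}$. Expanding $a\chi(\cdo-J)$ in Fourier series gives
\begin{equation}\label{gabor}
a=\sum_{J,\Gamma\in\zz d}\widetilde a(J,\Gamma)\chi_{J,\Gamma},\qquad \widetilde a(J,\Gamma)=(2\pi)^{-d}(a,\chi_{J,\Gamma}).
\end{equation}
On $\rr n$ we use a window $\phi$ of the same kind, and write $\phi_\lambda=\phi(\cdo-x)e^{i\scal\cdo\xi}$ for $\lambda=(x,\xi)$. The following result is standard; see \cite[Chapter 12]{Gr} and \cite{GS}.

\begin{prop}\label{frames}
Let $p,q\in(0,\infty]$ and $\omega\in\mathscr P(\rr{2d})$. Then
\[
\nm a{M^{p,q}_{(\omega)}}\asymp\nm{\omega\widetilde a}{\ell^{p,q}}\quad\text{and}\quad
\Big\Vert\sum c(J,\Gamma)\chi_{J,\Gamma}\Big\Vert_{M^{p,q}_{(\omega)}}\lesssim\nm{\omega c}{\ell^{p,q}} .
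\]
\end{prop}

Let $\psi$ be real with bounded derivatives of all orders $\ge2$, and let $g$ stay in a bounded subset of $C_0^\infty$. Taylor's formula at $J$ and integration by parts give
\begin{equation}\label{osc}
\Big|\int g(X-J)e^{i(\psi(X)+\scal X\Xi)}\,dX\Big|\lesssim\eabs{\Xi+\psi'(J)}^{-N}.
\end{equation}

From now on $v\in\mathscr P(\rr d)$ is a submultiplicative weight with $v\gtrsim1$, regarded as a function of $\Xi$ only. Put $b^\sharp(\Gamma)=\sup_J|\widetilde b(J,\Gamma)|$. From \eqref{gabor}, and \eqref{osc} with $\psi=0$, we get
\[
(b_1b_2)^\sharp\lesssim b_1^\sharp*b_2^\sharp*\eabs\cdo^{-N}.
\]
Hence $M^{\infty,\rho}_{(v)}$ is a quasi-Banach algebra for $0<\rho\le1$, and it contains $e^{ib}$ whenever it contains $b$. Truncating \eqref{gabor} in $\Gamma$ shows that the space $C_b^\infty$ of smooth functions with all derivatives bounded is dense in it. By \eqref{osc}, multiplication by a function in $C_b^\infty$ is continuous on each $M^{p,q}_s$.

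\subsection{Schatten-von Neumann classes and Lorentz spaces}
The quasi-norm in $\I_r$ is the $\ell^r$ quasi-norm of the singular values, and $\I_\infty$ consists of all bounded operators. We use the following facts \cite{Mc,Si}.
\begin{itemize}
\item $\nm\cdo{\I_r}^\kappa$ is subadditive when $0<\kappa\le\min(1,r)$.
\item $\nm\cdo{\I_r}$ is lower semicontinuous under entrywise convergence of matrices.
\item For $r\ge1$ the classes $\I_r$ form a complex interpolation scale.
\item For $1\le r\le2$, the $\I_r$ norm of a matrix is at most the $\ell^r$ norm of its entries.
\end{itemize}

To distinguish Lorentz spaces from mixed norm spaces, we denote them by $L(t,u)$ and $\ell(t,u)$. If $x^*(1)\ge x^*(2)\ge\cdots$ is the decreasing rearrangement of $|x|$, then
\[
\nm x{\ell(t,u)}=\nm{(l^{1/t-1/u}x^*(l))_{l\ge1}}{\ell^u}\asymp\nm{(2^{k/t}x^*(2^k))_{k\ge0}}{\ell^u}.
\]
The first lemma is an instance of real interpolation.

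\begin{lemma}\label{sumlemma}
Let $1<t<q\le\infty$ and $1\le u\le\infty$. Assume that the sequences $x_j$, $j\ge0$, satisfy $\nm{x_j}{\ell^1}\lesssim2^{j/q'}\beta_j$ and $\nm{x_j}{\ell^q}\lesssim\beta_j$. Then
\[
\Big\Vert\sum x_j\Big\Vert_{\ell(t,u)}\lesssim\nm{(2^{j(1/t-1/q)}\beta_j)_j}{\ell^u}.
\]
\end{lemma}

\begin{proof}
Let $x=\sum x_j$. The mean of the $2^k$ largest moduli of a sequence is subadditive. Hence
\begin{align*}
2^{k/t}x^*(2^k)&\le2^{k/t}\sum_j\min\big(2^{-k}\nm{x_j}{\ell^1},2^{-k/q}\nm{x_j}{\ell^q}\big)\\
&\lesssim\sum_j\min\big(2^{(j-k)/t'},2^{(k-j)(1/t-1/q)}\big)\,2^{j(1/t-1/q)}\beta_j ,
\end{align*}
and Young's inequality gives the result.
\end{proof}

Russo \cite{Ru} estimates the $\I_p$ norm by the $\ell^{p'}$ norms of the rows and columns. Janson and Wolff \cite{JW} estimate the weak $\I_p$ norm by their weak $\ell^{p'}$ norms. We need the following intermediate statement.

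\begin{lemma}\label{russo}
Let $2<p<\infty$ and let $A$ be a finite matrix. Then
\[
\nm A{\I_p}^p\le C_p\sum_x\nm x{\ell(p',p)}^p ,
\]
where $x$ runs over all rows and all columns of $A$.
\end{lemma}

\begin{proof}
Order the entries of each row and column $x$ by decreasing modulus, and put $S_x(l)=x^*(1)+\dots+x^*(l)$. Given $\tau>0$, call the $l$th entry \emph{late in $x$} if $S_x(l)>\tau$. Write $A=A'+A''$, where $A''$ consists of the entries which are late in their row or in their column.

All rows and columns of $A'$ have $\ell^1$ norm at most $\tau$, so $\nm{A'}{\I_\infty}\le\tau$ by Schur's test. The number $\nu(\tau)$ of singular values of $A$ which exceed $2\tau$ therefore satisfies
\[
\nu(\tau)\le\tau^{-2}\nm{A''}{\I_2}^2\le\tau^{-2}\sum_x\sum_{l:\,S_x(l)>\tau}x^*(l)^2 .
\]
Since $x^*(l)\le S_x(l)/l$, we obtain
\begin{align*}
\nm A{\I_p}^p=p2^p\int_0^\infty\tau^{p-1}\nu(\tau)\,d\tau
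&\le\frac{p2^p}{p-2}\sum_{x,l}x^*(l)^2S_x(l)^{p-2}\\
&\le\frac{p2^p}{p-2}\sum_{x,l}l^{-2}S_x(l)^p .
\end{align*}
By Hardy's inequality, $\sum_ll^{-2}S_x(l)^p\lesssim\sum_ll^{p-2}x^*(l)^p=\nm x{\ell(p',p)}^p$.
\end{proof}

\section{Continuity and Schatten-von Neumann properties}\label{sec2}

In this section we first prove a general sufficient condition by reducing it to matrix estimates. We then apply it to the spaces $M^{p,q}_s$ and show that the outcome is exact.

\subsection{Notation and assumptions}\label{ssec2.1}

\begin{defn}
A real function $\fy_0\in C^\infty(\rr d)$ is \emph{tame} if it satisfies \eqref{nondeg} and its derivatives of all orders $\ge2$ are bounded. For $0<\rho\le1$, the class $\Phi^\rho_{(v)}$ consists of all $\fy=\fy_0+\fy_1$ with $\fy_0$ tame and $\fy_1\in M^{\infty,\rho}_{(v)}(\rr d)$ real. We write $\Phi^\rho$ when $v=1$.
\end{defn}

We fix such a decomposition. The weights $\omega\in\mathscr P(\rr{2d})$ and $\omega_1,\omega_2\in\mathscr P(\rr{2n})$ are assumed to satisfy
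\begin{equation}\label{weights}
\begin{gathered}
\frac{\omega_2(x,\xi)}{\omega_1(y,\eta)}\lesssim\omega\big(X,(\xi,-\eta,0)-\fy_0'(X)\big),\qquad X=(x,y,\zeta),\\
\omega(X,\Xi+\Theta)\lesssim\omega(X,\Xi)v(\Theta).
\end{gathered}
\end{equation}

\begin{lemma}\label{oldphases}
Assume that $\fy$ is real, $\fy''\in M^{\infty,1}_{(v)}$ and \eqref{nondeg} holds. Then $\fy\in\Phi^1_{(v)}$. The decomposition can be chosen with $\fy_1',\fy_1''\in M^{\infty,1}_{(v)}$ and with $\nm{\fy_1''}{L^\infty}$ arbitrarily small.
\end{lemma}

\begin{proof}
Let $\fy_0=\fy*\psi_\ep$, where $\psi_\ep\in C_0^\infty$ is an even mollifier. The function $\fy''$ is bounded and uniformly continuous. Hence $\fy_0''\to\fy''$ uniformly, and $\fy_0$ is tame for small $\ep$. By Taylor's formula,
\begin{align*}
\fy_1(X)&=-\int\!\!\int_0^1(1-t)\scal{\fy''(X+tY)Y}Y\psi_\ep(Y)\,dtdY,\\
\fy_1'(X)&=-\int\!\!\int_0^1\fy''(X+tY)Y\psi_\ep(Y)\,dtdY ,
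\end{align*}
while $\fy_1''=\fy''-\fy''*\psi_\ep$. The norm in $M^{\infty,1}_{(v)}$ is translation invariant, so Minkowski's inequality completes the proof.
\end{proof}

In this situation $\fy'-\fy_0'$ is bounded, so \eqref{weights} follows from the weight conditions in \cite{TCG}. Moreover, \eqref{nondeg2} passes from $\fy$ to $\fy_0$ when $\ep$ is small.

We measure amplitudes only along the level sets of $\partial_\zeta\fy_0$. Let
\begin{equation}\label{Hdef}
\begin{gathered}
H_{a,p}(\Gamma)=\sup_{z\in\rr m}\nm{(\omega\widetilde a)(\cdo,\Gamma)}{\ell^p(\Sigma_z)},\\
\Sigma_z=\{J\in\zz d\,;\,|\partial_\zeta\fy_0(J)-z|\le1\}.
\end{gathered}
\end{equation}
Clearly $\nm{H_{a,p}}{\ell^q}\lesssim\nm a{M^{p,q}_{(\omega)}}$. The next notion takes the place of \eqref{nondeg2}. Integer parts are taken coordinatewise.

\begin{defn}
A function $w:\zz d\to[0,\infty)$ is a \emph{density} if
\[
\sum_{\zeta\in\zz m}w\big(\Theta+\lfloor-\fy_0'(x,y,\zeta)\rfloor\big)\le1\qquad\text{for all }x,y\in\zz n,\ \Theta\in\zz d .
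\]
\end{defn}

Translates of densities are densities, and $w=1$ is a density when $m=0$. We use the convention $w^{1/q'}=1$ when $q\le1$.

For $b\in M^{\infty,\rho}_{(v)}$ and $a\in\mathscr S'(\rr d)$ we define $T_b(a)$ by
\begin{equation}\label{Tdef}
(T_b(a)f,g)=(2\pi)^{-n}\sum_{J,\Gamma}\widetilde a(J,\Gamma)\int\chi_{J,\Gamma}(X)b(X)e^{i\fy_0(X)}f(y)\overline{g(x)}\,dX ,
\end{equation}
provided the series converges absolutely for all $f,g\in\mathscr S(\rr n)$. We put $\op_\fy(a)=T_b(a)$ with $b=e^{i\fy_1}$. This agrees with \eqref{fio} when $a\in\mathscr S$. By Remark \ref{extra}, it is the usual oscillatory integral for all amplitudes considered below.

\subsection{The general estimates}
In the following theorem $\I_r$ stands for $\I_r(M^2_{(\omega_1)},M^2_{(\omega_2)})$. The absolute convergence of \eqref{Tdef} is part of each assertion when the stated bound is finite.

\begin{thm}\label{general}
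Assume that $\fy\in\Phi^\rho_{(v)}$, that \eqref{weights} holds and that $p,q\in(0,\infty]$. If $H_{a,p}\le w^{1/q'}h$, where $w$ is a density and $h\ge0$, then the following is true:
\begin{enumerate}
\item if $\max(q,\rho)\le p_2\le p$ and $1/p_1=1/p_2-1/p+1/q'$, then $\op_\fy(a)$ extends to a continuous map from $M^{p_1}_{(\omega_1)}$ to $M^{p_2}_{(\omega_2)}$, of norm $\lesssim\nm h{\ell^q}$;
\item if $q\le\min(p,p')$ and $\rho\le p$, then $\nm{\op_\fy(a)}{\I_p}\lesssim\nm h{\ell^q}$.
\end{enumerate}
If instead $H_{a,p}\le\sum_{j\ge0}w_j^{1/q'}h_j$, where $w_j$ are densities with $\nm{w_j}{\ell^1}\le2^j$ and $h_j\ge0$, then
\[
\nm{\op_\fy(a)}{\I_r}\lesssim\big\Vert\big(2^{j(1/t-1/q)}\nm{h_j}{\ell^q}\big)_j\big\Vert_{\ell^r}
\]
in each of the following cases:
\begin{enumerate}
\item[(3)] $2<p<\infty$, $p\le r\le\infty$ and $t=p'<q$;
\item[(4)] $p=1$, $1<r\le2$ and $t=r<q$.
\end{enumerate}
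\end{thm}

By Lemma \ref{oldphases}, part (1) with $(p,q)=(\infty,1)$ contains the continuity assertion of \cite[Theorem 2.1]{TCG}. Theorem 2.10 of that paper is recovered in Subsection \ref{ssec3.1}. The proof of Theorem \ref{general} occupies the next two subsections.

\subsection{Reformulation in terms of matrices}
Let $e=(\lambda,\mu,\zeta)\in\rr{2n}\times\rr{2n}\times\rr m$, with $\lambda=(x,\xi)$ and $\mu=(y,\eta)$. Put
\[
X(e)=(x,y,\zeta),\qquad G(e)=(\xi,-\eta,0)-\fy_0'(X(e)),\qquad\Gamma(e)=\lfloor G(e)\rfloor .
\]
We call $\lambda$ the \emph{row}, $\mu$ the \emph{column} and $\Gamma(e)$ the \emph{frequency} of $e$. The elements with a given row and a given column form a \emph{fibre}.

\begin{lemma}\label{geometry}
The maps $e\mapsto(\lambda,G(e))$ and $e\mapsto(\mu,G(e))$ are bi-Lipschitz bijections of $\rr{4n+m}$. In particular, if $e$ is restricted to a lattice, then each frequency occurs a bounded number of times in each row and in each column.
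\end{lemma}

\begin{proof}
Both maps have bounded derivatives. Up to sign, their Jacobians are equal to the determinant in \eqref{nondeg} for $\fy_0$. Hence the inverses of the differentials are bounded, and Hadamard's global inverse function theorem applies.
\end{proof}

For a function $c$ on $\mathcal E=\zz{2n}\times\zz{2n}\times\zz m$ we set
\begin{gather*}
A[c](\lambda,\mu)=\sum_\zeta c(\lambda,\mu,\zeta),\\
[c]_p(\Gamma)=\nm c{\ell^p(\{e\,;\,\Gamma(e)=\Gamma\})},\qquad\nm c{p,q}=\nm{[c]_p}{\ell^q}.
\end{gather*}

\begin{lemma}\label{transfer}
For $\Theta\in\zz d$ and $e\in\mathcal E$ let
\[
c_\Theta(e)=\sum_{|J-X(e)|_\infty\le1}|(\omega\widetilde a)(J,\Gamma(e)-\Theta)| .
\]
Then $[c_\Theta]_p\lesssim H_{a,p}(\cdo-\Theta)$. Furthermore, let $S(\lambda,\mu)$ be the sum of the moduli of the terms in \eqref{Tdef} for $f=\phi_\mu$ and $g=\phi_\lambda$. Then
\[
\frac{\omega_2(\lambda)}{\omega_1(\mu)}S(\lambda,\mu)\le\sum_\Theta K(\Theta)A[c_\Theta](\lambda,\mu),\qquad\lambda,\mu\in\zz{2n},
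\]
for some $K\ge0$ with $\nm K{\ell^\rho}\lesssim\nm b{M^{\infty,\rho}_{(v)}}$.
\end{lemma}

\begin{proof}
Among the elements with a given frequency, $e$ is determined by $X(e)$, and $\partial_\zeta\fy_0(X(e))$ stays in a unit cube. The corresponding points $J$ thus lie in a bounded number of sets $\Sigma_z$. This gives the first assertion.

Consider the term $(J,\Gamma)$ in \eqref{Tdef}. Let $\zeta$ consist of the last $m$ coordinates of $J$, and put $e=(\lambda,\mu,\zeta)$ and $\Theta=\Gamma(e)-\Gamma$. The integral vanishes unless $|J-X(e)|_\infty\le1$. We expand $b$ by \eqref{gabor} and apply \eqref{osc}. This bounds the integral by a constant times
\[
\sum_{\Gamma'}b^\sharp(\Gamma')\eabs{\Gamma+\Gamma'-G(e)}^{-N}\lesssim(b^\sharp*\eabs\cdo^{-N})(\Theta).
\]
By \eqref{weights},
\[
\omega_2(\lambda)/\omega_1(\mu)\lesssim\omega(X(e),G(e))\lesssim\omega(J,\Gamma)v(\Theta).
\]
Hence we may take $K=Cv\cdot(b^\sharp*\eabs\cdo^{-N})$.
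\end{proof}

\subsection{Estimates for the matrices}

\begin{prop}\label{discrete}
The assertions {\rm(1)--(4)} of Theorem \ref{general} hold with $[c]_p$ in place of $H_{a,p}$, with $A[c]$ in place of $\op_\fy(a)$, and with unweighted sequence spaces on $\zz{2n}$ in place of the modulation spaces.
\end{prop}

\begin{proof}
We may assume that $c$ has finite support. Indeed, the estimates for the truncations of $|c|$ show that the sums defining $A[c]$ converge absolutely, and we then use lower semicontinuity. We write $w(e)$ for $w(\Gamma(e))$.

\emph{(1) and (2) for $q\le1$.} By Lemma \ref{geometry} and a greedy choice, the elements with frequency $\Gamma$ split into a bounded number of sets, each of which meets every row and every column at most once. The matrix of such a set is diagonal after relabelling. Hence the part of $A[c]$ with frequency $\Gamma$ has quasi-norm $\lesssim[c]_p(\Gamma)$, both in $\I_p$ and, by H\"older's inequality, as a map from $\ell^{p_1}$ to $\ell^{p_2}$. The $q$th powers of these quasi-norms are subadditive, and we sum over $\Gamma$.

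\emph{(1) for $q>1$.} Let $f,g\ge0$ have norm one in $\ell^{p_1}$ and $\ell^{p_2'}$ respectively. Put $F(e)=f(\mu)^{p_1}$ and $E(e)=g(\lambda)^{p_2'}$. Then
\[
f(\mu)g(\lambda)=(FE)^{1/q'}F^{1/p_2-1/p}E^{1/q-1/p_2}.
\]
The three exponents are non-negative and their sum is $1/p'$. Lemma \ref{geometry} gives $[F]_1,[E]_1\lesssim1$, so that $[fg]_{p'}\lesssim[FE]_1^{1/q'}$ by H\"older's inequality. Consequently
\[
|(A[c]f,g)|\lesssim\sum_\Gamma hw^{1/q'}[FE]_1^{1/q'}\le\nm h{\ell^q}\Big(\sum_ew(e)F(e)E(e)\Big)^{1/q'}\le\nm h{\ell^q},
\]
because the sum of $w$ over each fibre is at most one.

\emph{(2) for $q>1$.} We may discard the elements where $w=0$ and write $c=w^{1/q'}\gamma$ with $\nm\gamma{p,q}\le\nm h{\ell^q}$. Consider the analytic family $\gamma\mapsto A[w^{z/2}\gamma]$, and note that $w\le1$. For $\operatorname{Re}z=0$ the first step bounds the $\I_{p_0}$ norm by $C\nm\gamma{p_0,1}$, for any $p_0\in[1,\infty]$. For $\operatorname{Re}z=1$ the Cauchy-Schwarz inequality on each fibre bounds the $\I_2$ norm by $\nm\gamma{2,2}$. Interpolation at $z=2/q'$ gives all $p\in[q,q']$.

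For the remaining parts we split $c$ in proportion to the numbers $w_j^{1/q'}h_j$. This gives
\[
A[c]=\sum A_j,\qquad A_j=A[w_j^{1/q'}\gamma_j],\qquad\nm{\gamma_j}{p,q}\le\nm{h_j}{\ell^q}.
\]
Put $\alpha_j=2^{j(1/t-1/q)}\nm{\gamma_j}{p,q}$. We show that $\nm{\sum A_j}{\I_r}\lesssim\nm\alpha{\ell^r}$ for arbitrary $\gamma_j$ supported in a fixed finite set. By H\"older's inequality,
\begin{equation}\label{fibre}
|A_j(\lambda,\mu)|\le\nm{\gamma_j(\lambda,\mu,\cdo)}{\ell^q}.
\end{equation}

\emph{(4).} Regard $A_j$ as a sequence on $\zz{4n}$. Then $\nm{A_j}{\ell^1}\le2^{j/q'}\nm{\gamma_j}{1,q}$ by H\"older's inequality, and $\nm{A_j}{\ell^q}\le\nm{\gamma_j}{1,q}$ by \eqref{fibre}. Lemma \ref{sumlemma} gives
\[
\Big\Vert\sum A_j\Big\Vert_{\I_r}\le\Big\Vert\sum A_j\Big\Vert_{\ell^r}\lesssim\nm\alpha{\ell^r}.
\]

\emph{(3).} If $q>p$, we replace $q$ by $p$ and $\gamma_j$ by $w_j^{1/p-1/q}\gamma_j$. This preserves $A_j$ and, by H\"older's inequality, does not increase $\alpha_j$. We may therefore assume that $p'<q\le p$. By interpolation of the linear map $(\gamma_j)\mapsto\sum A_j$, it suffices to treat $r=p$ and $r=\infty$.

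Let $r=p$, and let $\beta_j(\lambda)$ be the $\ell^q$ norm of $\gamma_j$ over the row $\lambda$. By Lemma \ref{geometry} and \eqref{fibre},
\[
\nm{A_j(\lambda,\cdo)}{\ell^1}\lesssim2^{j/q'}\beta_j(\lambda),\qquad\nm{A_j(\lambda,\cdo)}{\ell^q}\le\beta_j(\lambda).
\]
Since $q\le p$, Lemma \ref{geometry} and Minkowski's inequality give $\nm{\beta_j}{\ell^p}\lesssim\nm{\gamma_j}{p,q}$. Hence Lemma \ref{sumlemma} shows that
\[
\sum_\lambda\Big\Vert\sum_jA_j(\lambda,\cdo)\Big\Vert_{\ell(p',p)}^p\lesssim\sum_{\lambda,j}\big(2^{j(1/p'-1/q)}\beta_j(\lambda)\big)^p\lesssim\sum_j\alpha_j^p .
\]
The columns are treated in the same way, and Lemma \ref{russo} gives the assertion.

Let $r=\infty$ and $\nm\alpha{\ell^\infty}\le1$. Take a finite set $U$ of rows and a finite set $V$ of columns, and let $1\le N_1\le N_2$ be the smaller and the larger of their cardinalities. Let $\nu(\Gamma)$ be the number of elements of $U\times V\times\zz m$ with frequency $\Gamma$. Then $\nu\lesssim N_1$ by Lemma \ref{geometry}, and $\sum w_j\nu\le N_1N_2$ since $w_j$ is a density. Thus $\sum w_j\nu\lesssim N_1\min(2^j,N_2)$. As $q'\ge p'$, we get
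\begin{align*}
\sum_{U\times V}|A_j|&\le\sum_\Gamma w_j^{1/q'}[\gamma_j]_p\,\nu^{1/p'}\le\nm{\gamma_j}{p,q}\Big(\sum_\Gamma w_j\nu^{q'/p'}\Big)^{1/q'}\\
&\lesssim N_1^{1/p'}2^{j/p}\min(1,2^{-j}N_2)^{1/q'} .
\end{align*}
Since $0<1/p<1/q'$, the sum over $j$ is $\lesssim N_1^{1/p'}N_2^{1/p}$.

Given $f,g\in\ell^2$, order their entries by decreasing modulus. Apply the last bound to the sets where the entries of $g$ and $f$ have rank in $[2^k,2^{k+1})$ and $[2^l,2^{l+1})$ respectively. This gives
\[
\Big|\sum_j(A_jf,g)\Big|\lesssim\sum_{k,l\ge0}2^{-|k-l|(1/2-1/p)}\,2^{k/2}g^*(2^k)\,2^{l/2}f^*(2^l)\lesssim\nm f{\ell^2}\nm g{\ell^2},
\]
because $p>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Translates of densities are densities. By Lemma \ref{transfer}, Proposition \ref{discrete} therefore applies, uniformly in $\Theta$, to every function dominated by $c_\Theta$. In particular $\sum K(\Theta)A[c_\Theta]$ has bounded entries, so $S(\lambda,\mu)$ grows at most polynomially. Expanding $f,g\in\mathscr S$, we see that \eqref{Tdef} converges absolutely and that
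\[
T_b(a)f=(2\pi)^{-n}\sum_{\lambda,\mu}M(\lambda,\mu)\,\omega_1(\mu)\widetilde f(\mu)\,\frac{\phi_\lambda}{\omega_2(\lambda)},
\]
where $M(\lambda,\mu)=(T_b(a)\phi_\mu,\phi_\lambda)\omega_2(\lambda)/\omega_1(\mu)$.

By Lemma \ref{transfer} we have $M=\sum K(\Theta)A[\sigma c_\Theta]$ for some function $\sigma(\lambda,\mu)$ with $|\sigma|\le1$. In each of the four cases the $\rho$th power of the relevant quasi-norm is subadditive. Hence $M$ satisfies the bound of Proposition \ref{discrete}, multiplied by $\nm K{\ell^\rho}$. Proposition \ref{frames} transfers this bound to $T_b(a)$, and we take $b=e^{i\fy_1}$.
\end{proof}

\begin{rem}\label{extra}
The proof gives the same estimates for $T_b(a)$, with the additional factor $\nm b{M^{\infty,\rho}_{(v)}}$. It also allows any array in place of $\widetilde a$ in \eqref{Hdef} and \eqref{Tdef}. In particular it applies to subseries of \eqref{Tdef}.

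A translation of the array translates $H_{a,p}$ and enlarges it by at most a polynomial factor. Hence \eqref{Tdef} remains absolutely convergent with $|\widetilde a|*\eabs\cdo^{-N}$ in place of $\widetilde a$. Let $\psi\in\mathscr S$ with $\psi(0)=1$, and put $a_\ep=\psi(\ep\cdo)\psi(\ep D)a\in\mathscr S$. Then $|\widetilde{a_\ep}|\lesssim|\widetilde a|*\eabs\cdo^{-N}$ uniformly for $0<\ep\le1$. By dominated convergence, $(\op_\fy(a_\ep)f,g)\to(\op_\fy(a)f,g)$ as $\ep\to0$. In particular $\op_\fy(a)$ does not depend on $\chi$.
\end{rem}

\subsection{Exact conditions for amplitudes in modulation spaces}
In this subsection $\omega=\omega_1=\omega_2=v=1$ and $\I_r=\I_r(L^2(\rr n))$.

\begin{thm}\label{main}
Let $p,q,r\in(0,\infty]$ and $s\in\mathbf R$, let $\rho$ and $s_0$ be given by \eqref{s0}, and let $\fy\in\Phi^\rho$. Then the following conditions are equivalent:
\begin{enumerate}
\item $\op_\fy$ is a continuous map from $M^{p,q}_s(\rr d)$ to $\I_r$;
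\item $\nm{\op_\fy(a)}{\I_r}\lesssim\nm a{M^{p,q}_s}$ for $a\in C_0^\infty(\rr d)$;
\item $p\le r$, and one of {\rm(a)}, {\rm(b)} and {\rm(c)} in \eqref{abc} holds.
\end{enumerate}
\end{thm}

Both directions use the following lemma. Let
\begin{gather*}
\Delta_k=\{\Gamma\in\zz d\,;\,2^k\le\eabs\Gamma<2^{k+1}\},\\
\mathcal N_{p,u}(a)=\big\Vert\big(2^{ks_0}\nm{1_{\Delta_k}\widetilde a}{\ell^{p,q}}\big)_{k\ge0}\big\Vert_{\ell^u},
\end{gather*}
so that $\mathcal N_{p,q}(a)\asymp\nm a{M^{p,q}_{s_0}}$.

\begin{lemma}\label{dyadic}
Let $p\le r$. Then $\nm{T_b(a)}{\I_r}\lesssim\nm b{M^{\infty,\rho}}\mathcal N_{p,u}(a)$ in each of the following cases:
\begin{enumerate}
\item[(i)] $u=\rho$;
\item[(ii)] $u=q$ and $s_0=0$;
\item[(iii)] $u=r$, $2<p<\infty$ and $q>p'$;
\item[(iv)] $u=\min(2,r)<q$ and $p=1<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{geometry}, the maps $\zeta\mapsto\fy_0'(x,y,\zeta)$ are uniformly bi-Lipschitz onto their images. Hence, for some small $\ep>0$, the functions $W_k=\ep2^{-km}1_{\Delta_k}$ are densities with $\nm{W_k}{\ell^1}\le2^{2nk}$.

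Let $t=r$ if $r\le2$, and $t=\max(2,p)$ otherwise. Then $p\le t\le r$, $\rho\le t$ and $\min(t,t')=q_0$. Put $q_1=\min(q,q_0)$. Considering the cases $r\le1$ and $r>1$ separately, we find
\[
\frac m{q_1'}+d\Big(\frac1{q_1}-\frac1q\Big)=s_0 .
\]
Apply Theorem \ref{general}(2), with exponents $(t,q_1)$ and density $W_k$, to the subseries where $\Gamma\in\Delta_k$. By H\"older's inequality, its quasi-norm in $\I_t\subseteq\I_r$ is
\[
\lesssim\nm b{M^{\infty,\rho}}2^{ks_0}\nm{1_{\Delta_k}\widetilde a}{\ell^{p,q}} .
\]
Summing the $\rho$th powers gives (i).

If $s_0=0$, then $q\le q_0$, and either $q\le1$ or $m=0$. Thus Theorem \ref{general}(2) applies to the whole series with exponents $(t,q)$ and $w^{1/q'}=1$. This gives (ii).

For (iii) and (iv) we use Theorem \ref{general}(3) and (4), the latter with $u$ in place of $r$. We take $w_{2nk}=W_k$ and $h_{2nk}=C2^{km/q'}1_{\Delta_k}H_{a,p}$, and let the other terms be zero.
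\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (3). Then (1) follows from Lemma \ref{dyadic}: use (i) in case (a), (ii) in case (b), and (iii) together with $\ell^q\subseteq\ell^r$ in case (c). Clearly (1) implies (2). From now on we assume (2), and we prove (3).

\emph{Step 1: amplitudes with a prescribed matrix.}
Let $\Lambda=2\zz n\times2\pi\zz n$. The functions $\phi_\lambda$, $\lambda\in\Lambda$, are orthonormal, since $\phi$ is supported in $(-1,1)^n$ and the integer translates of $\phi^2$ add up to one. We now use the notation $A[c]$ and $\nm c{p,q}$ for finitely supported functions on $\mathcal E_0=\Lambda\times\Lambda\times\zz m$.

Choose $\psi\in C_0^\infty(\rr m)$ with integral one, and put
\[
a_c=(2\pi)^ne^{-i\fy_0}\sum_{(\lambda,\mu,\zeta)\in\mathcal E_0}c(\lambda,\mu,\zeta)\,\phi_\lambda\otimes\overline{\phi_\mu}\otimes\psi(\cdo-\zeta)\in C_0^\infty(\rr d).
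\]
(The last factor is omitted when $m=0$.) Then
\[
T_1(a_c)f=\sum_{\lambda,\mu}A[c](\lambda,\mu)(f,\phi_\mu)\phi_\lambda ,
\]
so $\nm{T_1(a_c)}{\I_r}=\nm{A[c]}{\I_r}$. By \eqref{osc},
\[
|\widetilde{a_c}(J,\Gamma)|\lesssim\sum_e|c(e)|\eabs{J-X(e)}^{-N}\eabs{\Gamma-\Gamma(e)}^{-N}.
\]
The map $e\mapsto(X(e),\Gamma(e))$ is injective on $\mathcal E_0$. Hence, for all exponents and all $\sigma\in\mathbf R$,
\begin{equation}\label{acnorm}
\nm{a_c}{M^{p,q}_\sigma}\lesssim\nm{\eabs{\Gamma(\cdo)}^\sigma c}{p,q}.
\end{equation}

Given $\delta>0$, choose $b_0\in C_b^\infty$ so close to $e^{-i\fy_1}$ that $b=e^{i\fy_1}b_0-1$ satisfies $\nm b{M^{\infty,\rho}}\le\delta$. Since $T_1(a_c)=\op_\fy(b_0a_c)-T_b(a_c)$, the hypothesis gives
\begin{equation}\label{test}
\nm{A[c]}{\I_r}\le C_\delta\nm{a_c}{M^{p,q}_s}+C\nm{T_b(a_c)}{\I_r},
\end{equation}
where $C$ is independent of $\delta$.

Let $(\mu(\lambda),\zeta(\lambda))$ be the solution of $G(\lambda,\mu,\zeta)=0$. By Lemma \ref{geometry}, the map $\lambda\mapsto\mu(\lambda)$ is bi-Lipschitz and
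\[
|G(\lambda,\mu,\zeta)|\asymp|\mu-\mu(\lambda)|+|\zeta-\zeta(\lambda)| .
\]
Fix a large $R_0$. For $\lambda\in\Lambda$ and $R\ge R_0$ let
\[
P_\lambda(R)=\{(\lambda,\mu,\zeta)\in\mathcal E_0\,;\,R\le|\mu-\mu(\lambda)|<2R,\ |\zeta-\zeta(\lambda)|<R\}.
\]
This set meets $\asymp R^{2n}$ fibres, each in $\asymp R^m$ elements. On it we have $\eabs{\Gamma(e)}\asymp R$, and each frequency occurs a bounded number of times.

\emph{Step 2: $p\le r$ and $s\ge0$.}
Take $L$ rows $\lambda$ far apart and one element from each $P_\lambda(R_0)$. Let $c$ be the indicator function of these elements. Then $\nm{A[c]}{\I_r}=L^{1/r}$. Theorem \ref{general}(2), Remark \ref{extra} and \eqref{acnorm} give
\[
\nm{T_b(a_c)}{\I_r}\lesssim\delta\nm{a_c}{M^{r,\rho}}\lesssim\delta L^{1/r}.
\]
For small $\delta$, \eqref{test} thus gives $L^{1/r}\lesssim L^{1/p}$, so $p\le r$. The same argument with a single element of $P_0(R)$ gives $1\lesssim R^s$, so $s\ge0$. This proves (3) when $s_0=0$, and we now assume that $s_0>0$.

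\emph{Step 3: examples on several scales.}
Let $I$ be a set of $L$ consecutive integers $k$ with $2^k\ge R_0$, and let $R$ run over the numbers $2^k$, $k\in I$. We construct an exponent $u$ and functions $c_R\ge0$, supported where $\eabs{\Gamma(e)}\asymp R$, such that
\begin{equation}\label{examples}
\nm{c_R}{p,q}\lesssim R^{-s_0}\quad\text{and}\quad\nm{A[c]}{\I_r}\gtrsim L^{1/u},\qquad c=\sum_Rc_R ,
\end{equation}
uniformly in $I$. Since $p\le r$, the following five cases are exhaustive.

(A) $q\le q_0$. Then $m>0$, $q>\rho=1$ and $s_0=m-m/q$. Let $\mu_0\in\Lambda$ be closest to $\mu(0)$. Let $c_R=R^{-m}$ at the points $(0,\mu_0,\zeta)$ with $R\le|\zeta-\zeta(0)|<2R$, and $c_R=0$ elsewhere. The only non-zero entry of $A[c]$ is $\asymp L$. Hence \eqref{examples} holds with $u=1$.

(B) $q>q_0=2$. Then $s_0=m+n-d/q$. Let $c_R=R^{-m-n}1_{P_0(R)}$. The only non-zero row of $A[c]$ has $\ell^2$ norm $\asymp L^{1/2}$. Hence \eqref{examples} holds with $u=2$.

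(C) $q>q_0=r$ and $r<2$. Then $s_0=m/\rho+2n/r-d/q$. For each $R$ we build a set $Q_R$ in steps. Suppose that it has at most $\ep R^d$ elements so far. Take $\lambda$ so far out that neither the row nor the columns of $P_\lambda(R)$ have been used at any scale. At most $C\ep R^d$ elements of $P_\lambda(R)$ have a frequency which already occurs in $Q_R$. If $\ep$ is small, some fibre therefore contains $\asymp R^m$ elements of $P_\lambda(R)$ with new frequencies. Add all of these to $Q_R$ if $r\ge1$, and one of them if $r<1$. Stop when $Q_R$ has more than $\ep R^d$ elements.

Then $Q_R$ has $\asymp R^d$ elements, and each frequency occurs in it a bounded number of times. The matrix $A[1_{Q_R}]$ has $\asymp R^{2n}$ entries of size $\asymp R^m$ if $r\ge1$, and $\asymp R^d$ entries equal to one if $r<1$. All these entries, for all $R$, lie in distinct rows and columns. Hence $c_R=R^{-m/\rho-2n/r}1_{Q_R}$ satisfies \eqref{examples} with $u=r$.

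(D) $2<p<\infty$ and $q>q_0=p'$. Then $s_0=d-d/q-2n/p$. Choose centres $\lambda_R\in\Lambda$, and let $c_R$ be $R^{-d}$ times the indicator function of the union of all $P_\lambda(R)$ with $|\lambda-\lambda_R|\le R$. There are $O(R^d)$ frequencies and each occurs $O(R^{2n})$ times, which gives the first bound in \eqref{examples}. The matrix $A[c_R]$ lives in a block with $O(R^{2n})$ rows and columns, and the sum of its entries is $\asymp R^{2n}$. Its operator norm is therefore $\gtrsim1$. If the centres are far apart, the blocks have no rows or columns in common. Hence \eqref{examples} holds with $u=r$.

(E) $p=r=\infty$ and $q>q_0=1$. Then $s_0=d-d/q$. Let $R_*$ be the largest scale, and define $c_R$ as in (D), but with the union taken over $|\lambda|\le R_*$. Then $A[c]$ lives in a block with $O(R_*^{2n})$ rows and columns, and the sum of its entries is $\asymp LR_*^{2n}$. Hence \eqref{examples} holds with $u=1$.

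In (B) and (C) the first bound in \eqref{examples} also holds with $p$ replaced by $1$, since the frequencies have bounded multiplicity. This replacement does not change $s_0$.

\emph{Step 4: conclusion.}
For $R=2^k$, the estimate \eqref{acnorm} with $\sigma=s_0\pm1$ gives
\[
2^{ls_0}\nm{1_{\Delta_l}\widetilde{a_{c_R}}}{\ell^{p,q}}\lesssim2^{-|k-l|}.
\]
We raise this to the power $\min(1,p,q)$ and sum over $k\in I$. The corresponding quantity for $a_c$ is then $\lesssim2^{-\operatorname{dist}(l,I)}$. Thus $\mathcal N_{p,t}(a_c)\lesssim L^{1/t}$ for every $t\in(0,\infty]$. In (B) and (C) the same holds for $\mathcal N_{1,t}(a_c)$.

Lemma \ref{dyadic} now gives
\[
\nm{T_b(a_c)}{\I_r}\lesssim\delta L^{1/u}.
\]
Here we use (i) in (A), in (E), and in (C) when $r\le1$. We use (iii) in (D). We use (iv) in (B), and in (C) when $r>1$. For a fixed small $\delta$, \eqref{test} and \eqref{examples} therefore show that
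\[
L^{1/u}\lesssim\nm{a_c}{M^{p,q}_s}.
\]
With $L=1$ this gives $1\lesssim R^{s-s_0}$ for all large $R=2^k$, so $s\ge s_0$. If $s=s_0$, it gives $L^{1/u}\lesssim L^{1/q}$ for all $L$, so $q\le u$. This is possible only in case (D), where it is condition (c).
\end{proof}

\section{Consequences}\label{sec3}

In this section we apply Theorem \ref{general} to the norms \eqref{coorbit}, and then discuss the sharpness of the hypotheses.

\subsection{Amplitudes in coorbit spaces}\label{ssec3.1}
By Lemma \ref{oldphases}, parts (1) and (2) of the next result contain \cite[Theorem 2.10]{TCG}. Part (1) also includes the endpoints and the range $q<p'$, which are excluded there.

\begin{thm}\label{coorbitthm}
Assume that $\fy\in\Phi^1_{(v)}$, that \eqref{weights} holds, that $\fy_0$ satisfies \eqref{nondeg2}, and that $p,q\in[1,\infty]$. Let $\I_r=\I_r(M^2_{(\omega_1)},M^2_{(\omega_2)})$. Then the following is true:
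\begin{enumerate}
\item if $q\le p_2\le p$ and $1/p_1'+1/p_2=1/p+1/q$, then $\op_\fy(a)$ maps $M^{p_1}_{(\omega_1)}$ to $M^{p_2}_{(\omega_2)}$ with norm $\lesssim\nm a{p,L^q}$;
\item if $q\le\min(p,p')$, then $\nm{\op_\fy(a)}{\I_p}\lesssim\nm a{p,L^q}$;
\item if $2<p<\infty$ and $p\le r\le\infty$, then $\nm{\op_\fy(a)}{\I_r}\lesssim\nm a{p,L(p',r)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\mathscr B$ be $L^q$ or $L(p',r)$, and let $\mathscr B_0$ be the corresponding sequence space. Both are normable. Tile $V_2$ by unit cubes $Q$, and let $S_Q$ be the set of all $\Gamma\in\zz d$ whose projection on $V_2$ lies in $Q$.

By \eqref{nondeg2} and Hadamard's theorem, the maps
\[
\zeta\mapsto\partial_{X_2}\fy_0(x,y,\zeta)\quad\text{and}\quad X_2\mapsto\partial_\zeta\fy_0(X_1,X_2)
\]
are uniformly bi-Lipschitz. By the first property, $\ep1_{S_Q}$ is a density for some $\ep\in(0,1]$ independent of $Q$. By the second, and since $\partial_\zeta\fy_0$ is Lipschitz, only a bounded number of points of $\Sigma_z$ project into any unit ball of $V_1$.

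Put $E=|\omega V_\chi a|*\eabs\cdo^{-N}$. The values of $E$ at points a bounded distance apart are comparable. We also have $|\omega V_\chi a|\lesssim E$, because $|V_\chi a|\lesssim|V_\chi a|*|V_\chi\chi|$ by \cite[Lemma 11.3.3]{Gr}. Let $F$ be defined as $F_a$ in \eqref{coorbit}, with $E$ in place of $|\omega V_\chi a|$. Then $H_{a,p}\lesssim F$ on $\zz d$, and
\[
\sum_Q\nm{1_{S_Q}H_{a,p}}{\mathscr B_0}\lesssim\sum_Q\int_Q\nm{F(\cdo,\Xi_2)}{\mathscr B}\,d\Xi_2\lesssim\nm a{p,\mathscr B},
\]
where the last step is Minkowski's inequality.

By Remark \ref{extra} and the triangle inequality, it suffices to bound the subseries where $\Gamma\in S_Q$ by $C\nm H{\mathscr B_0}$, with $H=1_{S_Q}H_{a,p}$. For (1) and (2) this is Theorem \ref{general} with $w=\ep1_{S_Q}$. For (3), order the support of $H$ by decreasing values, and let $D_j$ consist of the points with rank in $[2^j,2^{j+1})$. Apply Theorem \ref{general}(3) with $q=\infty$, $w_j=\ep1_{D_j}$ and $h_j=\ep^{-1}1_{D_j}H$. The resulting bound is
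\[
C\nm{(2^{j/p'}H^*(2^j))_j}{\ell^r}\asymp\nm H{\ell(p',r)} .\qedhere
\]
\end{proof}

\subsection{Pseudo-differential operators}
Let $m=0$ and $\fy=\scal xy$. Then $\op_\fy(a)$ is a constant times $a(x,D)\mathscr F^{-1}$, where $\mathscr F$ is the Fourier transform. Hence Theorem \ref{main} applies to pseudo-differential operators, and Theorem \ref{coorbitthm} improves the criterion $a\in M^{p,p'}$ as follows.

\begin{cor}
Let $2<p<\infty$ and $p\le r\le\infty$, and put $F_a(\Xi)=\nm{V_\chi a(\cdo,\Xi)}{L^p}$. Then
\[
\nm{a(x,D)}{\I_r(L^2)}\lesssim\nm{F_a}{L(p',r)}.
\]
The estimate fails if $L(p',r)$ is replaced by $L(p',q)$ with $q>r$.
\end{cor}

\begin{proof}
The estimate is Theorem \ref{coorbitthm}(3) with $V_2=\{0\}$. Let $q>r$, so that $s_0=2n(1/p'-1/q)$. Since $\eabs\cdo^{-s_0}\in L(2n/s_0,\infty)$, H\"older's inequality for Lorentz spaces gives $\nm{F_a}{L(p',q)}\lesssim\nm a{M^{p,q}_{s_0}}$. The estimate with $L(p',q)$ would therefore contradict Theorem \ref{main}.
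\end{proof}

\subsection{Sharpness of the conditions on the phase function}
The condition $\fy_1\in M^{\infty,\rho}$ cannot in general be relaxed by increasing the second exponent. For $\rho=1$ one cannot give up any further fraction of a derivative either.

\begin{prop}
Let $n=1$, $m=0$ and $\fy=xy+\fy_1$. In each of the following assertions $\fy_1$ is real, bounded and continuous.
\begin{enumerate}
\item There is a $\fy_1$ which belongs to $M^{\infty,q}$ and $M^{\infty,1}_{-\ep}$ for all $q>1$ and $\ep>0$, such that $\op_\fy(1)$ is unbounded on $L^2$.
\item For $0<r<1$ there is a $\fy_1$ which belongs to $M^{\infty,q}$ for all $q>r$, such that $\op_\fy(a)\notin\I_r$ for some $a\in C_0^\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\fy_1=g(x+y)$ with $g(t)=\eabs t^{-1}\cos(t^2/2)$. By \eqref{osc},
\[
\fy_1^\sharp(\Gamma)\lesssim\eabs{\Gamma_1}^{-1}\eabs{\Gamma_1-\Gamma_2}^{-2},
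\]
which gives the stated memberships. We have $e^{i\fy}=e^{-ix^2/2}k(x+y)e^{-iy^2/2}$, where
\[
k(t)=e^{it^2/2+ig(t)}=e^{it^2/2}+\tfrac i2\eabs t^{-1}e^{it^2}+\tfrac i2\eabs t^{-1}+O(\eabs t^{-2}).
\]
Thus $\op_\fy(1)$ is bounded only if $\widehat k\in L^\infty$. The Fourier transform of $\eabs t^{-1}$ is a Bessel kernel, which is integrable and unbounded. The first, second and fourth terms therefore have bounded Fourier transforms, while the third does not.

(2) Let $\fy_1=g(x-y)$ with
\[
g(t)=\arcsin\Big(\ep\sum_{l\ge1}l^{-1/r}\cos lt\Big).
\]
The periodic functions with Fourier coefficients $O(\eabs l^{-1/r})$ form a Banach algebra, which contains $g$ when $\ep$ is small. Hence $\fy_1\in M^{\infty,q}$ for $q>r$. Let $a\in C_0^\infty$ be equal to $e^{-ixy}$ on $[0,2\pi]^2$. The compression of $\op_\fy(a)$ to $L^2(0,2\pi)$ is periodic convolution with $e^{ig}$. The Fourier coefficients of $e^{ig}$ are not in $\ell^r$, since those of its imaginary part $\sin g$ are not.
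\end{proof}

\end{document}
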